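\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator\pw{pw}
\DeclareMathOperator\tw{tw}
\setenumerate{label=\textup{(\roman*)},noitemsep}

\title[Asymptotically optimal blow-up structure]{Asymptotically optimal blow-up structure of graphs excluding a tree or an apex-tree as a minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a tree with $t$ vertices, radius $h$ and maximum degree $d$, and let $T^+$ be $T$ plus a universal vertex. We show that, for every $\varepsilon>0$, every $T^+$-minor-free graph is contained in $H\boxtimes K_c$ with $\tw(H)\le(2+\varepsilon)h+1$ and $c=O_\varepsilon(t/h)$. For $T$-minor-free graphs the same holds with $\pw(H)\le(2+\varepsilon)h-1$. Both the coefficient $2$ and the order $t/h$ are best possible. We also obtain $\tw(H)\le 4h-1$ with $c=13t$, which answers a question of Claus, Joret, and Rambaud. At the optimal value $\tw(H)\le 2h$ we obtain $c=O(hdt)$, where the previous bound was exponential in $h^2$. The main tool is an Erd\H{o}s--P\'osa theorem for rooted models of a forest $F$, with hitting sets of size $9|V(F)|$.
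\end{abstract}

\maketitle

\section{Introduction}

Throughout, $T$ is a tree with $t\ge2$ vertices, radius $h$ and maximum degree $d$, and $T^+$ is the apex-tree obtained from $T$ by adding a universal vertex. Robertson and Seymour~\cite{RS} proved that $T$-minor-free graphs have bounded pathwidth. The optimal bound is $t-2$~\cite{BRST,Diestel}. For $T^+$-minor-free graphs, the optimal bound on the treewidth is $t-1$, by a theorem of Liu and Yoo~\cite{LY}.

Dujmovi\'c, Hickingbotham, Joret, Micek, Morin, and Wood~\cite{DHJMMW} discovered that the width depends only on $h$ once vertices may be blown up into cliques of bounded size. Claus, Joret, and Rambaud sharpened their theorem and extended it to apex-trees. Here `contained in' means isomorphic to a subgraph of.

\begin{theorem}[Claus, Joret, Rambaud~\cite{CJR}]\label{thm:CJR}
If $t\ge3$, every $T$-minor-free graph is contained in $H\boxtimes K_{t-2}$ for some $H$ with $\pw(H)\le2h-1$. Every $T^+$-minor-free graph is contained in $H\boxtimes K_{(2t-1)d}$ for some $H$ with $\tw(H)\le4h-1$.
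\end{theorem}

Two lower bounds are known~\cite{DHJMMW,CJR}. First, in general the width of $H$ cannot go below $2h-1$ for trees, or $2h$ for apex-trees, whatever the size $c$ of the clique. Second, the graphs $K_{t-1}$ and $K_t$ show that width $O(h)$ forces $c=\Omega(t/h)$. The authors of~\cite{CJR} asked how far the gaps can be closed, and in particular whether $c=O(t)$ is possible for apex-trees.

The optimal treewidth has since been attained, at the price of a much larger clique. The next statement is the case $k=2$, $r=h$ of~\cite[Theorem~1.3]{DLW}, combined with~\cite{LY}.

\begin{theorem}[Deng, Liu, Wu~\cite{DLW}]\label{thm:DLW}
Every $T^+$-minor-free graph is contained in $H\boxtimes K_c$ for some $H$ with $\tw(H)\le 2h$, where $c=2^{h^2+2h}(d+6)t$.
\end{theorem}

Our main result approaches both lower bounds at the same time.

\begin{theorem}\label{thm:main}
Let $0<\varepsilon\le1$.
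\begin{enumerate}
\item Every $T$-minor-free graph is contained in $H\boxtimes K_c$ for some $H$ with $\pw(H)\le(2+\varepsilon)h-1$, where $c=\lceil 2t/(\varepsilon h)\rceil$.
\item Every $T^+$-minor-free graph is contained in $H\boxtimes K_c$ for some $H$ with $\tw(H)\le(2+\varepsilon)h+1$, where $c=\lceil 15000\,t/(\varepsilon^3h)\rceil$.
\end{enumerate}
\end{theorem}

Part (ii) comes from the following trade-off.

\begin{theorem}\label{thm:tradeoff}
Let $\ell\in\{1,\dots,h\}$, let $m=\lceil h/\ell\rceil$, and let $c$ be a positive integer. Every $T^+$-minor-free graph is contained in $H\boxtimes K_c$ for some $H$ with
\[
\tw(H)\le 2h+2\ell-1+\lfloor 300m^2t/c\rfloor .
\]
If $c\ge13mt$, the last term can be omitted.
\end{theorem}

Taking $\ell=h$ gives treewidth $4h-1$ with $c=13t$, which answers the question above. Taking $\ell=1$ gives treewidth $2h+1$ with $c=13ht$. For treewidth exactly $2h$, a separate argument removes the exponential factor from Theorem~\ref{thm:DLW}.

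\begin{theorem}\label{thm:exact}
Every $T^+$-minor-free graph is contained in $H\boxtimes K_{16h(d+1)t}$ for some $H$ with $\tw(H)\le2h$.
\end{theorem}

We do not obtain the exact optimal width together with $c=O(t/h)$; see Section~\ref{sec:open}.

The key to Theorem~\ref{thm:tradeoff} is a hitting theorem. Given vertex sets $S$ and $R$, a model of a rooted forest is \emph{$(S,R)$-rooted} if every branch set meets $S$ and the branch set of every root meets $R$.

\begin{theorem}\label{thm:EP}
Let $F$ be a rooted forest, and let $G$ be a graph with no $(S,R)$-rooted model of $F$. Then there is a set $X\subseteq V(G)$ with $|X|\le9|V(F)|$ such that, for every component $K$ of $G-X$ meeting both $S$ and $R$,
\begin{enumerate}
\item some tree of $F$ has no $(S,R)$-rooted model in $K$, and
\item every neighbor of $K$ is joined to $S\cup R$ by a path in $G-K$.
\end{enumerate}
\end{theorem}

In particular, a graph has either $k$ disjoint $S$-rooted models of $T$ or a set of at most $9kt$ vertices meeting all of them. For $S=V(G)$ the tight bound is due to Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM}. For general $S$, a bound linear in $k$ for each fixed tree is due to Claus, Joret, Rambaud, and Robinson (see~\cite{torso}). Our application needs an absolute constant, forests whose trees differ, and property (ii).

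Section~\ref{sec:prelim} sets up notation, and Section~\ref{sec:tree} treats trees. Section~\ref{sec:apex} derives Theorem~\ref{thm:tradeoff} from Theorem~\ref{thm:EP}, which is proved in Section~\ref{sec:EP}. Section~\ref{sec:exact} proves Theorem~\ref{thm:exact}, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple, and $|G|=|V(G)|$. We identify a vertex set with the subgraph it induces, and write $N(A)$ for the set of vertices outside $A$ with a neighbor in $A$. Two sets are \emph{joined} in a graph if it has a path between them, possibly with a single vertex.

A \emph{model} of a graph $F$ in $G$ assigns disjoint connected \emph{branch sets} to the vertices of $F$, so that adjacent vertices get adjacent sets. A model is \emph{$S$-rooted} if every branch set meets $S$. It is \emph{weakly $R$-rooted} if the branch set of every root meets $R$. The sets $S$ and $R$ may contain vertices outside the graph under consideration, which are ignored. We root $T$ at a center, so that it has height $h$, and write $T_v$ for the subtree rooted at $v$.

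If $\mathcal P$ is a partition of $V(G)$ into parts of size at most $c$, then $G$ is contained in $(G/\mathcal P)\boxtimes K_c$, where $G/\mathcal P$ is the quotient graph. All our results are proved by constructing such a partition, and we may always assume that $G$ is connected.

A \emph{dissection} of a connected graph $G$ is a finite rooted tree in which each node $\nu$ has a connected \emph{territory} $C_\nu\subseteq V(G)$ and a possibly empty \emph{group} $Y_\nu\subseteq C_\nu$. The root has territory $V(G)$, and the territories of the children of $\nu$ are the components of $C_\nu-Y_\nu$. Thus each vertex lies in exactly one group, and $N(C_\nu)$ is covered by the groups of the proper ancestors of $\nu$.

\begin{lemma}\label{lem:dissection}
Let $\mathcal P$ be obtained by partitioning each group of a dissection of $G$. If at most $k$ parts meet $N(C_\nu)\cup Y_\nu$ for each node $\nu$, then $\tw(G/\mathcal P)\le k-1$.
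\end{lemma}

\begin{proof}
Let the bag of $\nu$ consist of these parts. The ends of an edge lie in the groups of a node $\nu$ and of an ancestor of $\nu$ (possibly $\nu$ itself), so both parts are in the bag of $\nu$. If $\nu$ has parent $\mu$, then $N(C_\nu)\subseteq N(C_\mu)\cup Y_\mu$. Hence a part in the bag of $\nu$ either comes from $Y_\nu$ or is also in the bag of $\mu$. So the bags form a tree-decomposition.
\end{proof}

\section{Excluding a tree}\label{sec:tree}

This case is short. We run the sweeping argument of~\cite{DHJMMW,CJR} and observe that the sizes of nested separators telescope. We use the following rooted form of a result of~\cite{DJMM}.

\begin{lemma}[{\cite[Lemma~15]{CJR}, with all multiplicities equal to $1$}]\label{lem:CJR}
Let $F$ be a rooted forest whose largest tree has $q$ vertices. If $G$ has no weakly $R$-rooted model of $F$, then there are a tree $Q'$ of $F$ and a set $X$ with $|X|\le|F|-q$ such that $G-X$ has no weakly $R$-rooted model of $Q'$.
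\end{lemma}

Theorem~\ref{thm:main}(i) follows from the next lemma with $Q=T$ and $c=\lceil2t/(\varepsilon h)\rceil$.

\begin{lemma}
Let $Q$ be a rooted tree of height $g$, and let $c$ be a positive integer. Let $G$ be a connected graph with a vertex $r$ and with no weakly $\{r\}$-rooted model of $Q$. Then $G$ has a partition $\mathcal P$ into parts of size at most $c$ with $\pw(G/\mathcal P)+1\le2g+2|Q|/c$.
\end{lemma}

\begin{proof}
We use induction on $g$. The hypothesis cannot hold if $g=0$, and the case $|G|=1$ is trivial. Let $F$ be $Q$ minus its root, rooted at the children of the root. Let $q$ be the order of its largest tree, and let $\lambda=|Q|-q$.

Put $Y_0=\{r\}$ and $C_0=V(G)\setminus\{r\}$. Suppose that $C_i\neq\emptyset$, that $G-C_i$ is connected and contains $r$ and $Y_i$, and that $N(C_i)\subseteq Y_i$. Let $R=N(Y_i)\cap C_i$. Then $C_i$ has no weakly $R$-rooted model of $F$, since $G-C_i$ could serve as the branch set of the root of $Q$. Apply Lemma~\ref{lem:CJR} to $C_i$ to get $Q'$ and $X$ with $|X|<\lambda$.

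Call a component of $C_i-X$ \emph{near} if it meets $R$. Let $Y_{i+1}$ consist of the vertices of $X$ that lie in $R$ or have a neighbor in a near component. Obtain $C_{i+1}$ from $C_i$ by removing $Y_{i+1}$ and the near components. Then $C_{i+1}$ is smaller than $C_i$, and it is empty or satisfies the same conditions.

Each near component has no weakly $R$-rooted model of $Q'$. By induction, it has a partition whose quotient has a path-decomposition with bags of size at most $2(g-1)+2q/c$. Split each $Y_i$ into at most $1+\lambda/c$ parts of size at most $c$. For $i=0,1,\dots$ in turn, list an empty bag followed by the decompositions of the near components of step $i$, and add the parts of $Y_i$ and $Y_{i+1}$ to all these bags. This is a path-decomposition of the quotient, with bags of size at most $2+2\lambda/c+2(g-1)+2q/c=2g+2|Q|/c$.
\end{proof}

\section{Excluding an apex-tree}\label{sec:apex}

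Theorem~\ref{thm:tradeoff} implies Theorem~\ref{thm:main}(ii). Indeed, take $\ell=\lceil\varepsilon h/4\rceil$. Then $2\ell-1\le\varepsilon h/2+1$ and $m\le5/\varepsilon$, so $300m^2t/c\le\varepsilon h/2$ for the stated value of $c$.

The proof of Theorem~\ref{thm:CJR} completes the sweep for one apex before starting the sweep for the next, which leads to width $4h-1$. We start a new sweep every $\ell$ levels and let the sweeps share their separators. We then order each separator so that a deep territory sees only a short initial segment of it.

\subsection*{Layouts}

Let $J$ be a connected graph and $S\subseteq V(J)$. A \emph{layout} of $(J,S)$ consists of a set $U$ with $S\subseteq U\subseteq V(J)$ and a nonempty finite interval $I(v)$ of integers for each $v\in V(J)$. We require that adjacent vertices have intersecting intervals, and that $|I(v)|=1$ for $v\notin U$. The \emph{bag} at the point $x$ is $B_x=\{v\in U:x\in I(v)\}$.

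Hodor, La, Micek, and Rambaud~\cite{HLMR} proved that if $J$ has no $S$-rooted model of $T$, then $\pw(J,S)\le2t-2$. In our terms, $(J,S)$ then has a layout with all bags of size at most $2t-1$. Call a layout \emph{tight} if it minimizes $\sum_x|B_x|$ among the layouts with bags of size at most $2t$.

A connected set $K$ disjoint from $B_x$ is of one of three types. Either all its intervals lie to the \emph{left} of $x$, or all lie to the \emph{right} of $x$, or $K$ is \emph{at} $x$, meaning that $K\cap U=\emptyset$ and all its intervals equal $\{x\}$. To see this, note that if $v\in K$ and $x\in I(v)$, then $v\notin U$, so the interval of every neighbor of $v$ contains $x$.

The next lemma is a variant of a minimality argument from~\cite{HLMR,CJR}.

\begin{lemma}\label{lem:tight}
In a tight layout, if $K$ is a component of $J-B_x$, then every component of $J-K$ meets $S$.
\end{lemma}

\begin{proof}
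Suppose that a component $P$ of $J-K$ avoids $S$. Then $N(P)\subseteq K$, and $P$ meets $B_x$ because $J$ is connected. If $K$ is at $x$, remove the vertices of $P$ from $U$ and give them the interval $\{x\}$. Otherwise, by symmetry, $K$ is to the left of $x$. In that case, remove from $U$ each $v\in P$ with $\min I(v)\ge x$, and replace every interval of $P$ by its image under $y\mapsto\min(y,x-1)$. In both cases we get a layout in which no bag has grown and $B_x$ has shrunk, a contradiction.
\end{proof}

For a non-leaf $v$ of $T$, let $F_v$ be the rooted forest consisting of one isolated vertex and the trees $T_w$ for the children $w$ of $v$. Put $\lambda(v)=|T_v|-\max_w|T_w|$. These numbers sum to at most $t$ along any downward path of $T$.

\begin{lemma}\label{lem:step}
Fix a layout of $(J,S)$, sets $C,R\subseteq V(J)$, and a non-leaf $v$ of $T$. Suppose that $C$ has no $(S,R)$-rooted model of $F_v$. Then there are a point $x$ and a set $X\subseteq C$ with $|X|\le9\lambda(v)$ such that, for every component $K$ of $C-(B_x\cup X)$ meeting $R$,
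\begin{enumerate}
\item $K$ has no $(S,R)$-rooted model of $T_w$ for some child $w$ of $v$, and
\item every vertex of $X\cap N(K)$ is joined to $S\cup R$ in $C-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $w_0$ be a child of $v$ with $|T_{w_0}|$ maximum. If $C$ has no $(S,R)$-rooted model of $T_{w_0}$, take $X=\emptyset$ and any $x$. Otherwise, let $x$ be least such that $\{u\in C:\min I(u)\le x\}$ contains such a model. Then $C^+=\{u\in C:\min I(u)>x\}$ has no $(S,R)$-rooted model of the forest $F_v-T_{w_0}$, which has $\lambda(v)$ vertices. Let $X_0\subseteq C^+$ be given by Theorem~\ref{thm:EP}. Choose $X\subseteq X_0$ minimal such that every component of $C-(B_x\cup X)$ meeting both $S$ and $R$ avoids $X_0$.

Let $K$ be a component of $C-(B_x\cup X)$ meeting $R$. First suppose that $K$ meets $S$, so $K$ is not at $x$. If $K$ is to the left of $x$, then (i) holds for $w_0$, and $K$ has no neighbor in $X$. If $K$ is to the right, then it is a component of $C^+-X_0$, and Theorem~\ref{thm:EP} gives (i) and (ii). Here the missing tree is not the isolated vertex, because $K$ meets both $S$ and $R$.

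Now suppose that $K$ avoids $S$. Then (i) is clear. If some $y\in X\cap N(K)$ violated (ii), removing $y$ from $X$ would merge $y$, $K$ and possibly other components into one component avoiding $S$. This contradicts the minimality of $X$.
\end{proof}

\subsection*{The dissection}

Let $G$ be connected and $T^+$-minor-free. We build a dissection from the top down. The root has level $-1$, and its group is a single vertex. Every other node has a level $j\ge0$ and is either \emph{opening} or \emph{sweeping}. An opening node comes with a vertex $r$ of its territory that has a neighbor outside the territory. The children of the root are opening nodes of level $0$. We maintain the following property, which is clear for these children.
\begin{itemize}
\item[(A)] For every non-root node with territory $C$, the graph $G-C$ is connected.
\end{itemize}

At an opening node with territory $K$ and level $j$ divisible by $\ell$, we create a \emph{record}. It consists of the graph $J=G[K]$, the set $S$ of vertices of $K$ with a neighbor outside $K$, and a tight layout of $(J,S)$. By (A), $J$ has no $S$-rooted model of $T$, so this layout exists. The record is \emph{active} at this node and at its descendants of levels $j,\dots,j+h-1$. At most $m$ records are active at any node. We maintain two more properties.
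\begin{itemize}
\item[(B)] Consider an opening node of level $j$, with territory $K$ and vertex $r$. Each record created at or above it, on a level $j_0\ge j-h$, has there a \emph{label} $v\in V(T)$ such that $K$ has no $(S,\{r\})$-rooted model of $T_v$. The label is a leaf or has depth $j-j_0$.
\item[(C)] Consider a sweeping node with territory $C$, and let $K$ and $r$ belong to the opening node of the same level above it. Then some connected set $A\subseteq K\setminus C$ contains $r$ and the group of the parent.
\end{itemize}
A new record is labeled by the root of $T$. Note that if the label in (B) is a leaf, then $K\cap S=\emptyset$.

\medskip\noindent\emph{Opening nodes.} The group is $\{r\}$, and the children are sweeping nodes of the same level. They satisfy (A) and (C).

\medskip\noindent\emph{Sweeping nodes.} Let the territory be $C$ and the level $j$, and let $R$ be the set of vertices of $C$ with a neighbor in the group of the parent. Consider an active record, and let $v$ be its label at the opening node of level $j$ above.

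If $v$ is not a leaf, then $C$ has no $(S,R)$-rooted model of $F_v$. Otherwise, adding the set $A$ of (C) to the branch set of the isolated vertex would give a model of $T_v$ contradicting (B). So Lemma~\ref{lem:step} provides a point $x$ and a set $X$. If $v$ is a leaf, take $X=\emptyset$ and a point $x$ with an empty bag.

The record also has an \emph{inherited point} $x^-$. This is the point $x$ that it chose at the second to last ancestor of level $j-1$. If it chose none there, $x^-$ is a point with an empty bag.

Let $Y^+$ be the union of the sets $C\cap(X\cup B_x\cup B_{x^-})$ over all active records. Call a component of $C-Y^+$ \emph{near} if it meets $R$. The group $Y$ of the node consists of the vertices of $Y^+$ that lie in $R$ or have a neighbor in a near component. The near components are exactly the components of $C-Y$ meeting $R$. They become opening nodes of level $j+1$, each with a vertex $r\in R$. The other components of $C-Y$ are \emph{far}, and become sweeping nodes of level $j$.

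\medskip
We check the three properties for these children. For a far component, the union of $A$, $Y$ and the near components is connected, which gives (C). It also gives (A), since every other far component has a neighbor in $Y$.

Let $K'$ be a near component. Property (B) follows from Lemma~\ref{lem:step}(i): a non-leaf label moves to a suitable child, and a leaf label is kept. For (A), it suffices to join each $y\in Y$ to $G-C$ in $G-K'$. This is clear if $y$ lies in $R$ or has a neighbor in another near component. Otherwise $y\in N(K')$, and $y$ belongs to $X$, $B_x$ or $B_{x^-}$ for some record. Apply Lemma~\ref{lem:step}(ii) or Lemma~\ref{lem:tight} to the component that contains $K'$. It joins $y$ to $S\cup R$ outside $K'$, and every vertex of $S\cup R$ has a neighbor in $G-C$.

The construction terminates. Indeed, territories shrink except at a sweeping node with an empty group. There $R\ne\emptyset$, so its only child is an opening node.

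\subsection*{Counting parts}

Fix a node $\nu$ of level $j\ge0$ with territory $C$, and consider the path from the root to $\nu$. Call a node \emph{relevant} if it is one of the last two nodes of this path on one of the levels $j-h-\ell+1,\dots,j$. There are at most $2(h+\ell)$ relevant nodes.

\begin{lemma}\label{lem:relevant}
The groups of the relevant nodes cover $N(C)\cup Y_\nu$.
\end{lemma}

\begin{proof}
A far component avoids $R$, so it has no neighbor in the group of its grandparent. Hence only the last two nodes of each level matter. If $j<h$, all levels of the path are in the stated range. Otherwise, let $j_0$ be the largest multiple of $\ell$ with $j_0\le j-h$. The record created on level $j_0$ has a leaf label on level $j_0+h$, so $C$ avoids its set $S$. Thus $C$ has no neighbor in a group of level less than $j_0$, and $j_0\ge j-h-\ell+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
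Each group has at most $m(9t+4t)=13mt$ vertices. If $c\ge13mt$, use the nonempty groups as parts and apply Lemmas~\ref{lem:dissection} and~\ref{lem:relevant}.

For general $c$, we subdivide the group $Y$ of each sweeping node. Let $Y^0$ consist of the vertices of $Y$ that lie in one of the sets $X$ chosen at this node. Partition $Y\setminus Y^0$ into at most $2m$ \emph{blocks}, one inside each of the bags $B_x$ and $B_{x^-}$ of the active records. Make two lists of each block, one by decreasing $\max I(\cdot)$ and one by increasing $\min I(\cdot)$. Order $Y$ by taking $Y^0$, then the first entries of all the lists, then their second entries, and so on, skipping repetitions. Cut this order into consecutive parts of size $c$, the last possibly smaller. The other groups are singletons and form one part each.

Fix $\nu$ as above. For a block $D$ at a relevant node, let $\pi(D)$ be the least length of an initial segment of one of its lists that contains $D\cap(N(C)\cup Y_\nu)$. There are at most $4m$ lists per group. So the number of parts of a relevant sweeping group $Y$ meeting $N(C)\cup Y_\nu$ is at most
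\begin{equation}\label{eq:parts}
1+\frac1c\Bigl(|Y^0|+4m\sum_{D\subseteq Y}\pi(D)\Bigr).
\end{equation}

Fix one record. Its non-leaf labels on successive levels form a downward path of $T$. Hence its sets $X$ at the relevant nodes have total size at most $2\cdot9t=18t$. We claim that its blocks at the relevant nodes satisfy $\sum_D\pi(D)\le20t$.

Let $j^*$ be the last level of the path on which the record is active. It has at most eight relevant blocks on levels $j^*-1$ and $j^*$, and they contribute at most $16t$.

Let $D\subseteq B_y$ be one of its blocks at a relevant node $\mu$ of level $j'\le j^*-2$. We show that $C\cap B_y=\emptyset$. If $\mu$ is the last node of level $j'$, or if $y$ is its inherited point, then $B_y$ is used in $Y^+$ at the last node of level $j'$. Otherwise $y$ is the inherited point on level $j'+1$, and $B_y$ is used in $Y^+$ at the last node of that level. In either case, the next node of the path is a near component, which contains $C$ and avoids $B_y$.

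The union of the intervals of $C$ in this layout is an interval $[a,b]$. Since $C$ is connected and avoids $B_y$, we have $y\le a$ or $y\ge b$. Suppose that $y\le a$. Every neighbor $u\in D$ of $C$ satisfies $\max I(u)\ge a$. The vertices of $D$ with this property form an initial segment of the first list, and they all lie in $B_a$. Also $D\cap Y_\nu=\emptyset$. Thus $\pi(D)\le|D\cap B_a|$. Symmetrically, $\pi(D)\le|D\cap B_b|$ if $y\ge b$. The blocks are pairwise disjoint, so these blocks contribute at most $|B_a|+|B_b|\le4t$. This proves the claim.

A record active at a relevant node was created on one of the $2h+\ell-1$ levels ending with $j$. There are at most $2m+1\le3m$ such records. Summing~\eqref{eq:parts}, the number of parts meeting $N(C)\cup Y_\nu$ is at most
\[
2(h+\ell)+\frac{3m(18t+80mt)}c\le2(h+\ell)+\frac{300m^2t}c .
\]
Lemma~\ref{lem:dissection} completes the proof.
\end{proof}

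\section{Hitting rooted forests}\label{sec:EP}

We now prove Theorem~\ref{thm:EP}. In this section \emph{rooted model} means $(S,R)$-rooted model. A \emph{$W$--$S$ linkage} is a family of $|W|$ disjoint paths from $W$ to $S$. If one exists, $W$ is \emph{linked} to $S$.

As in~\cite{DJMM}, we repeatedly cut off a piece of the graph that yields one tree. The difficulty is that a tree built in such a piece may reach $S$ only through paths in the rest of the graph, and later trees may block these paths. We therefore keep a set $W$ of vertices that still have to be linked to $S$. We also keep two separate counts: trees built with the help of $W$, and trees found entirely inside a piece.

A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{separator} is $A\cap B$, and its \emph{order} is $|A\cap B|$. Write $(A,B)\le(A',B')$ if $A\subseteq A'$ and $B\supseteq B'$. We use Menger's theorem, including these two standard forms.
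\begin{itemize}
\item[(M1)] If $(A,B)\le(A',B')$, then there are a separation $(C,D)$ between them and $|C\cap D|$ disjoint paths from $A\cap B$ to $A'\cap B'$ in $G[B\cap A']$.
\item[(M2)] (Perfect~\cite{Perfect}) If $W$ is linked to $U$ and $U_0\subseteq U$, then there is a $W$--$U$ linkage in which the number of paths ending in $U_0$ equals the maximum number of disjoint $W$--$U_0$ paths.
\end{itemize}

For the next two lemmas, fix a graph $G$, sets $S,R\subseteq V(G)$, and a set $W$ linked to $S$, with $|W|=p$. Also fix rooted trees $Q$ and $Q'$, with $|Q|=q$. A separation $(A,B)$ with separator $Z$ is
\begin{itemize}
\item \emph{anchored} if $W\subseteq A$, the set $Z$ is linked to $S$ in $G[B]$, and each vertex of $Z$ is joined to $W\cup R$ in $G[A]$;
\item \emph{clean} if $A\setminus(B\cup W)$ has no rooted model of $Q'$;
\item \emph{good} if it is anchored and clean.
\end{itemize}
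A separation $(A',B')$ \emph{follows} $(A,B)$ if $(A,B)\le(A',B')$, its order is at most $|Z|$, and $S\cap(A'\setminus B')\subseteq A$.

The first lemma adapts the argument of Diestel~\cite{Diestel} and its $S$-rooted version in~\cite{HLMR}.

\begin{lemma}\label{lem:grow}
There is a good separation $(A,B)$, with separator $Z$ of size at most $p+q$, for which one of the following holds.
\begin{enumerate}
\item $R\subseteq A$.
\item $|Z|<p$.
\item Some anchored separation that is not clean follows $(A,B)$.
\item $|Z|=p+q$, and $G[A]$ contains a $W$--$Z$ linkage and a weakly $R$-rooted model of $Q$ disjoint from it, such that each path and each branch set contains exactly one vertex of $Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that (i)--(iii) fail for all good separations of order at most $p+q$. List the vertices of $Q$ as $v_1,\dots,v_q$, each after its parent. For $n=0,\dots,q$, we construct a good separation $(A_n,B_n)$ of order $p+n$ satisfying (iv) for the tree on $v_1,\dots,v_n$. It will be $\le$-maximal among the good separations of order at most $p+n$.

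We first find a separation $(A^-,B^-)$ with all these properties except maximality. For $n=0$, take $(W,V(G))$. Let $n\ge1$, and write $(A,B)=(A_{n-1},B_{n-1})$ and $Z=A\cap B$. By maximality and the failure of (iii),
\begin{equation}\label{eq:stuck}
\text{no anchored separation other than $(A,B)$ follows $(A,B)$.}
\end{equation}
If $n=1$, pick $v\in R\setminus A$. If $n\ge2$, let $z$ be the vertex of $Z$ in the branch set of the parent of $v_n$, and pick a neighbor $v\in B\setminus A$ of $z$. It exists, as otherwise $(A,B\setminus\{z\})$ would contradict~\eqref{eq:stuck}. Put $(A^-,B^-)=(A\cup\{v\},B)$, and let $\{v\}$ be the branch set of $v_n$. This separation is clean. To see that it is anchored, we only need to link $Z\cup\{v\}$ to $S$ in $G[B]$.

By Menger's theorem, $G[B]$ has a separation $(P,P')$ with $Z\cup\{v\}\subseteq P$ and $S\cap B\subseteq P'$, and with $|P\cap P'|$ disjoint paths from $Z\cup\{v\}$ to $S$. Splitting these paths at $P\cap P'$ shows that $(A\cup P,P')$ is anchored. If its order were at most $|Z|$, it would contradict~\eqref{eq:stuck}. So there are $|Z|+1$ paths, as required.

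Now let $(A_n,B_n)\ge(A^-,B^-)$ be maximal among the good separations of order at most $p+n$, and apply (M1) to these two separations. The resulting separation $(C,D)$ is clean because $(C,D)\le(A_n,B_n)$. It is anchored, since the paths of (M1) join its separator back to $A^-\cap B^-$ and link it forward to $A_n\cap B_n$. If its order were less than $p+n$, then (ii) would hold for $n=0$, and the maximality of $(A_{n-1},B_{n-1})$ would fail for $n\ge1$. Hence there are $p+n$ paths, and $(A_n,B_n)$ has order $p+n$. Extending the linkage and the branch sets along these paths completes the step. The case $n=q$ is (iv).
\end{proof}

The second lemma shows that $S\cap A$ can be cut off cheaply even when $p$ is large.

\begin{lemma}\label{lem:cut}
Let $(A,B)$ be a separation with $W\subseteq A$ and separator $Z$. Let $\rho$ be the maximum number of disjoint $W$--$S$ paths in $G[A]$. There are sets $W'\subseteq Z$ and $Y\subseteq A$, with $|W'|=p-\rho$, such that the following hold for $X(A,B):=Y\cup(Z\setminus W')$.
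\begin{enumerate}
\item $G[A]$ has $p$ disjoint paths starting in $W$, of which $\rho$ end in $S$ and the others end in $W'$.
\item $|X(A,B)|\le2\rho+|Z|-p$.
\item If $K$ is a connected set that meets $S\cap A$ and avoids $X(A,B)$, then $K\subseteq A\setminus(B\cup W)$, and each vertex of $Y$ is joined to $W$ in $G-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Stopping each path of a $W$--$S$ linkage at its first vertex in $S\cup Z$ shows that $W$ is linked to $(S\cap A)\cup Z$ in $G[A]$. So (M2) gives the paths in (i), and defines $W'$. Let $Y$ be a set of $\rho$ vertices meeting all $W$--$S$ paths in $G[A]$. Then (ii) holds. The set $Y$ has exactly one vertex on each of the $\rho$ paths ending in $S$, and avoids the other paths. Thus every vertex of $W'$ is joined to $W$ in $G[A]-Y$. It follows that $X(A,B)$ meets every path from $S$ to $W\cup Z$ in $G[A]$, and so $K\subseteq A\setminus(B\cup W)$. Finally, the path from $W$ to a vertex $y\in Y$ has no other vertex of $Y$. It therefore avoids $K$, as otherwise $G[A]-Y$ would have a $W$--$S$ path.
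\end{proof}

Let $Q_1,\dots,Q_k$ be the trees of $F$, with $|Q_1|\ge\dots\ge|Q_k|$, and let $F_i=Q_i\cup\dots\cup Q_k$. Theorem~\ref{thm:EP} is the case $W=\emptyset$, $i=j=1$ of the following lemma.

\begin{lemma}
Let $1\le i\le j\le k$, let $G$ be a graph, and let $W\subseteq V(G)$. Suppose that
\begin{itemize}
\item[(H1)] $W$ is linked to $S$;
\item[(H2)] $G-W$ has no rooted model of $F_i$;
\item[(H3)] no rooted model of $F_j$ in $G$ is disjoint from a $W$--$S$ linkage.
\end{itemize}
Then there is a set $X$ of size at most $\Phi:=4|W|+2|F_i|+7|F_j|$ that meets every $W$--$S$ path and has the following property. If $K$ is a component of $G-X$ meeting $S$ and $R$, then some tree of $F$ has no rooted model in $K$, and every vertex of $N(K)$ is joined to $S\cup R\cup W$ in $G-K$.
\end{lemma}

\begin{proof}
We use induction on $\Phi$. Apply Lemma~\ref{lem:grow} with $Q=Q_j$ and $Q'=Q_i$, obtaining $(A,B)$ and $Z$. Note that $q\le|Q_i|$.

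In outcome (i), take $X=W\cup Z$, of size at most $2p+q$. A component of $G-X$ meeting $R$ lies in $A\setminus(B\cup W)$, so it has no rooted model of $Q_i$. Its neighbors lie in $W$ or in $Z$, and $Z$ is linked to $S$ in $G[B]$.

In outcome (iii), let $(A',B')$ be the separation that is not clean. In outcomes (ii) and (iv), let $(A',B')=(A,B)$. Let $Z'=A'\cap B'$, and let $\rho$ and $W'$ be given by Lemma~\ref{lem:cut} for $(A',B')$. Put $X_1=X(A,B)\cup X(A',B')$, using the same set twice when the separations are equal. The parameter $\rho$ of $(A,B)$ is at most that of $(A',B')$. In outcome (ii) we have $p-\rho\le|Z|<p$, so $\rho\ge1$.

Define $W^*,i^*,j^*$ by the table below. In its last row only, we also add $W'$ to $X_1$. The bounds on $|X_1|$ come from Lemma~\ref{lem:cut}(ii).
\[
\begin{array}{l|c|c|c|c}
\text{outcome}&W^*&(i^*,j^*)&|X_1|\text{ at most}&\text{decrease of }\Phi\\\hline
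\text{(ii)}&W'&(i,j)&2\rho&4\rho\\
\text{(iv)},\ \rho\ge q&W'&(i,j)&3\rho&4\rho\\
\text{(iv)},\ \rho<q&Z'&(i,j+1)&3q&3q\\
\text{(iii)},\ i<j&W'&(i+1,j)&4\rho+2q&4\rho+2|Q_i|\\
\text{(iii)},\ i=j&\emptyset&(i+1,j+1)&4p+2q&4p+9q
\end{array}
\]
In every row, $Z'\setminus W^*\subseteq X_1\subseteq A'$, and the decrease of $\Phi$ is positive and at least $|X_1|$.

Let $G^*=G[(B'\setminus A')\cup W^*]$. We verify the hypotheses for $G^*,W^*,i^*,j^*$. (H1) holds because $(A',B')$ is anchored. (H2) holds because $G^*-W^*$ is a subgraph of $G-W$, and in outcome (iii) it is disjoint from a rooted model of $Q_i$ in $G-W$. For (H3), there are three cases.
\begin{itemize}
\item In the last row, (H3) is the same as (H2).
\item In the third row, a $Z'$--$S$ linkage in $G^*$ extends the paths and branch sets of Lemma~\ref{lem:grow}(iv) to a $W$--$S$ linkage and a disjoint rooted model of $Q_j$.
\item In the other rows, a $W'$--$S$ linkage in $G^*$ extends the paths of Lemma~\ref{lem:cut}(i) to a $W$--$S$ linkage.
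\end{itemize}
In the last two cases no further vertex of $G^*$ is used, so a violation of (H3) in $G^*$ would give one in $G$. As the empty forest always has a model, (H2) and (H3) imply $i^*,j^*\le k$.

Let $X^*$ be given by induction, and put $X=X_1\cup X^*$. Then $|X|\le\Phi$. Let $K$ be a component of $G-X$ meeting $S$. We show that $K$ avoids $W$, and that it has the required property if it meets $R$.

Suppose first that $K$ meets $S\cap A'$. By Lemma~\ref{lem:cut}(iii), $K\subseteq A'\setminus B'$. Since $(A',B')$ follows $(A,B)$, the set $K$ meets $S\cap A$, and the same lemma gives $K\subseteq A\setminus(B\cup W)$. So $K$ has no rooted model of $Q_i$. A neighbor of $K$ in $Z$ is joined to $S$ in $G[B]$. Any other neighbor lies in $X\setminus B$, hence in one of the two sets $Y$ from Lemma~\ref{lem:cut}, and is joined to $W$ in $G-K$.

Now suppose that $K\cap S\subseteq B'\setminus A'$. A shortest path in $K$ from $S$ to $Z'$ would be a path from $S$ to $W^*$ in $G^*-X^*$, which is impossible. Hence $K\subseteq B'\setminus A'$, and $K$ avoids $W$. The component of $G^*-X^*$ containing $K$ avoids $W^*$, so it avoids $X_1$ and equals $K$. If $K$ meets $R$, then by induction some tree of $F$ has no rooted model in $K$, and every neighbor of $K$ is joined to $S\cup R\cup Z'$ in $G-K$. Finally, every vertex of $Z'$ is joined to $W\cup R$ in $G[A']$, which is disjoint from $K$.
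\end{proof}

\section{Optimal treewidth}\label{sec:exact}

The proof of Theorem~\ref{thm:exact} uses one lemma from~\cite{DLW}.

\begin{lemma}[{\cite[Lemma~4.3]{DLW}}]\label{lem:natural}
Let $L$ be a graph with $\tw(L)<t$, and let $\mathcal F$ be a family of nonempty connected vertex sets of $L$ with no $M+1$ disjoint members. Then some set $Y$ with $|Y|\le2Mt$ meets every member of $\mathcal F$ and is such that, for every component $K$ of $L-Y$, at most two components of $L-K$ have a neighbor in $K$.
\end{lemma}

Let $U_k$ be the complete $d$-ary tree of height $k$. For $k\ge1$, let $U_k^*$ consist of a root whose $d+1$ children each root a copy of $U_{k-1}$, and let $U_0^*=U_0$. Note that $T$ is contained in $U_h^*$. We use the following observation.
\begin{itemize}
\item[($*$)] A connected graph that meets $R$ and has an $S$-rooted model of $U_k^*$ has an $(S,R)$-rooted model of $U_k$.
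\end{itemize}
Indeed, take a shortest path from $R$ to the model. Add it to the branch set of the root, together with the child subtree in which it ends, if there is one.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $G$ be connected and $T^+$-minor-free, so that $\tw(G)<t$ by~\cite{LY}. We build a dissection. Consider a node whose path from the root has territories $C_0\supset C_1\supset\dots\supset C_n=C$. The \emph{wings} of step $i$ are the components of $C_{i-1}-C_i$. Each group will come from Lemma~\ref{lem:natural}, so each step has at most two wings.

Form a family $\mathcal F$ containing $C$ and the following sets. Consider each pair $(A,B)$ in which $B$ is a wing of step $n$ and $A$ is a wing of an earlier step with a neighbor in $C$. Let $k\ge0$ be least such that $C$ has no $d+2$ disjoint $(N(A),N(B))$-rooted models of $U_k$, and put the vertex sets of all such models of $U_k$ in $\mathcal F$. The group of the node is obtained by applying Lemma~\ref{lem:natural} to $G[C]$ and $\mathcal F$, with $M$ the maximum number of disjoint members. It is nonempty because $C\in\mathcal F$.

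We claim that at most $2h$ steps have a wing with a neighbor in $C$. Suppose instead that steps $i_0<\dots<i_{2h}$ have such wings $A_0,\dots,A_{2h}$, and let $S=N(A_0)$. We show by induction on $s=0,\dots,h$ that $C_{i_{2s}}$ has no $S$-rooted model of $U^*_{h-s}$. For $s=0$, such a model together with $A_0$ would give a $T^+$ minor.

Assume the statement for some $s<h$. Put $i=i_{2s+1}$ and $B=A_{2s+1}$, so that $B\subseteq C_{i_{2s}}\setminus C_i$. Then $C_i$ has no $d+2$ disjoint $(S,N(B))$-rooted models of $U_{h-s-1}$. Otherwise $B$ and one of them would form the branch set of the root in an $S$-rooted model of $U^*_{h-s}$. The pair $(A_0,B)$ was considered at the territory $C_i$, with $k\le h-s-1$. Hence $C_{i+1}$ has no $(S,N(B))$-rooted model of $U_{h-s-1}$. The connected set $C_{i_{2s+2}}\subseteq C_{i+1}$ contains $C$, so it meets $N(B)$. Now ($*$) gives the statement for $s+1$.

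For $s=h$ we find that $C_{i_{2h}}$ avoids $N(A_0)$, although it contains $C$. This contradiction proves the claim.

The group of step $i$ lies in the wings of step $i$, so at most $2h$ groups meet $N(C)$. By Lemma~\ref{lem:dissection}, the quotient by the groups has treewidth at most $2h$. If $n\ge1$, step $n$ is among the steps counted in the claim, so at most $4(2h-1)$ pairs $(A,B)$ are considered. Thus $M\le4(2h-1)(d+1)+1\le8h(d+1)$, and every group has at most $16h(d+1)t$ vertices.
\end{proof}

\section{Open questions}\label{sec:open}

Theorem~\ref{thm:main} determines the order of the clique size once the width may exceed its optimal value by a factor $1+\varepsilon$. Our proofs do not remove this factor.
\begin{enumerate}
\item Is every $T$-minor-free graph contained in $H\boxtimes K_{O(t/h)}$ with $\pw(H)\le2h-1$? At this exact pathwidth, the best bound we know remains $t-2$, from~\cite{CJR}.
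\item Is every $T^+$-minor-free graph contained in $H\boxtimes K_{O(t/h)}$ with $\tw(H)\le2h$? Even $O(t)$ is open here. We obtain $O(hdt)$ at treewidth $2h$, and $O(ht)$ at treewidth $2h+1$.
\item What is the best constant in Theorem~\ref{thm:EP}?
\end{enumerate}

\begin{thebibliography}{99}
\bibitem{BRST} D.~Bienstock, N.~Robertson, P.~Seymour, and R.~Thomas. Quickly excluding a forest. \emph{J. Combin. Theory Ser. B} 52, 1991.
\bibitem{CJR} Q.~Claus, G.~Joret, and C.~Rambaud. Blow-up structure of graphs excluding a tree or an apex-tree as a minor. arXiv:2603.16615.
\bibitem{DLW} Z.~Deng, Z.~Liu, and C.~Wu. Sharp linear bound on underlying treewidth for graphs excluding a minor. arXiv:2612.42730.
\bibitem{Diestel} R.~Diestel. Graph minors I: a short proof of the path-width theorem. \emph{Combin. Probab. Comput.} 4, 1995.
\bibitem{DHJMMW} V.~Dujmovi\'c, R.~Hickingbotham, G.~Joret, P.~Micek, P.~Morin, and D.~R.~Wood. The excluded tree minor theorem revisited. \emph{Combin. Probab. Comput.} 33, 2024.
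\bibitem{DJMM} V.~Dujmovi\'c, G.~Joret, P.~Micek, and P.~Morin. Tight bound for the Erd\H{o}s--P\'osa property of tree minors. \emph{Combin. Probab. Comput.}, 2025.
\bibitem{torso} M.~Dumas, J.~Hodor, T.~Mazur, P.~Micek, C.~Rambaud, and G.~Stamoulis. Invitation to torso parameters of annotated graphs. arXiv:2610.25905.
\bibitem{HLMR} J.~Hodor, H.~La, P.~Micek, and C.~Rambaud. Quickly excluding an apex-forest. arXiv:2404.17306.
\bibitem{LY} C.-H.~Liu and Y.~Yoo. Tree-width of a graph excluding an apex-forest or a wheel as a minor. Preprint, 2025. A second proof of the bound used here appears in the appendix of~\cite{CJR}.
\bibitem{Perfect} H.~Perfect. Applications of Menger's graph theorem. \emph{J. Math. Anal. Appl.} 22, 1968.
\bibitem{RS} N.~Robertson and P.~Seymour. Graph minors. I. Excluding a forest. \emph{J. Combin. Theory Ser. B} 35, 1983.
\end{thebibliography}

\end{document}
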